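\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}

\title[Uniqueness of tight laminations]{Uniqueness of tight laminations for irreducible automorphisms of handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An irreducible automorphism of a handlebody has many pairs of invariant measured laminations. Carvalho proved that the pairs of minimal growth rate are exactly the tight ones, and he and Oertel asked whether tight laminations are unique. Comparing laminations by their intersection numbers, we show that the tight pairs form at most two projective classes. There is only one class if the genus is at most three, or if the induced outer automorphism of the fundamental group has infinite order.

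We also construct an irreducible automorphism of the genus four handlebody with two classes. It has tight laminations which are not isotopic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and earlier work}

A pseudo-Anosov automorphism of a surface determines its invariant measured laminations up to scale \cite{FLP}. This paper concerns the corresponding question for handlebodies.

Let $H$ be an orientable handlebody of genus $g\ge2$ and let $S=\partial H$. Oertel \cite{O} divided the automorphisms of $H$ into periodic, reducible and irreducible ones. An automorphism $f$ is \emph{irreducible} if $f|_S$ is pseudo-Anosov and $f$ does not preserve, up to isotopy, any nontrivial compression body $Q\subseteq H$ with exterior boundary $S$ and nonempty interior boundary.

For such an $f$ Oertel constructs laminations as follows (see also \cite{C1,C2}). Choose a concentric handlebody $H_0\subseteq\mathring H$ and a system of discs $\cE=\{E_1,\dots,E_k\}$ in $H_0$ which is \emph{complete}, meaning that it cuts $H_0$ into balls. Regard the $E_i$ as cocores of $1$--handles. Suppose that, after an isotopy of $f$, the handlebodies $H_n=f^n(H_0)$ increase and exhaust $\mathring H$, and that $f(E_i)\cap H_0$ consists of discs dual to the $1$--handles, with $m_{ij}$ of them in the $j$th handle. Suppose also that the matrix $M=(m_{ij})$ is irreducible. Systems with these properties always exist. Take positive vectors with
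\[
\sum_j m_{ij}\nu_j=\lambda\nu_i,\qquad \sum_i\mu_i m_{ij}=\lambda\mu_j .
\]
Iteration produces a measured lamination $(\Lambda,\mu)$ of $\mathring H$ by open discs, and a transverse singular one-dimensional measured lamination $(\Omega,\nu)$. The cocore and the core of the $i$th handle of $H_n$ have measures $\lambda^n\nu_i$ and $\lambda^{-n}\mu_i$. We call $(\Lambda,\Omega)$ an \emph{invariant pair} and $\lambda$ its \emph{growth rate}.

Both the pair and the growth rate depend on the choices. A pair is \emph{efficient} if $\lambda$ is minimal for the isotopy class of $f$. It is \emph{tight} if no disc in a leaf of $\Lambda$ has larger $\nu$--measure than an embedded disc transverse to $\Omega$ with the same boundary.

\begin{theorem}[Carvalho]\label{T:carvalho}
An invariant pair is tight if and only if it is efficient.
\end{theorem}

That tight pairs are efficient is the main theorem of \cite{C1}. The converse was conjectured there, proved there in genus two, and proved in general in \cite{C2}. So tight pairs exist and all have the same growth rate. What remains is the problem with which \cite{C1} begins, that of finding canonical laminations. Carvalho and Oertel \cite[Section 1]{CO} put it in the following form.

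\begin{problem}
Are the tight laminations of an irreducible automorphism unique in some sense? In particular, is $\Lambda$ unique up to isotopy?
\end{problem}

\subsection{Summary of results}

As for surfaces, we compare measured laminations through intersection numbers. For an essential disc $D$ and a finite graph $G\subseteq\mathring H$ with positive edge weights $w_e$, put
\[
I_\Omega(D)=\inf_{D'}\nu(D'),\qquad I_\Lambda(G)=\inf_{G'}\sum_{e\subseteq G'} w_e\,\mu(e).
\]
Here $D'$ and $G'$ run over the transverse representatives of the isotopy classes of $D$ and $G$.

\begin{definition}
Two tight pairs $(\Lambda,\Omega)$, $(\Lambda',\Omega')$ for the same mapping class are \emph{equivalent} if $I_\Omega$ is proportional to $I_{\Omega'}$ and $I_\Lambda$ is proportional to $I_{\Lambda'}$.
\end{definition}

Either condition implies the other (Lemma \ref{L:equiv}). Our main result is the following.

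\begin{theorem}\label{T:main}
Let $f$ be an irreducible automorphism of a handlebody of genus $g$. The tight pairs of $f$ form at most two equivalence classes. If there are two, then $g\ge4$ and $f$ induces an element of finite order in $\operatorname{Out}(\pi_1H)$.
\end{theorem}

Thus, outside this exceptional case, minimal growth determines both laminations up to equivalence. The exceptional case does occur, and it occurs in the smallest genus allowed.

\begin{theorem}\label{T:example}
There is an irreducible automorphism of the genus four handlebody with two inequivalent tight pairs $(\Lambda,\Omega)$ and $(\Lambda',\Omega')$. The laminations $\Lambda$ and $\Lambda'$ are not isotopic, even if their measures are ignored.
\end{theorem}

The method also describes the minimal growth rate without reference to laminations.

\begin{corollary}\label{C:growth}
Let $f$ be irreducible with minimal growth rate $\lambda$. Let $\Gamma$ be any spine of $H$ and $D$ any essential disc. For $n\ge0$, the least number of points in which a disc isotopic to $f^n(D)$ meets $\Gamma$ lies between two positive constant multiples of $\lambda^n$.
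\end{corollary}

The proofs of Theorems \ref{T:main} and \ref{T:example} do not depend on \cite{C2}. We do not determine which genera $g\ge5$ admit examples with two classes, and we do not classify up to isotopy the laminations within one class.

Section \ref{S:example} introduces least weight discs and builds the example. Section \ref{S:unique} proves Theorem \ref{T:main}. The main step is Proposition \ref{P:nocross}, which shows that the disc systems obtained by repeatedly cutting least discs cannot cross. It lets us realize different classes by disjoint complete systems. Each of these needs $g$ discs, and there is room for only $3g-3$.

The exchange arguments are those of Meeks and Yau \cite{MY}, in a combinatorial form like that of Jaco and Rubinstein \cite{JR}. Lemma \ref{L:normal} is a variant of \cite[Lemma 3.13]{C1}, and the induction in Lemma \ref{L:weights} adapts \cite[Lemma 3.17]{C1}. Our equivalence classes are analogous to the critical classes of nonlinear Perron--Frobenius theory \cite{AG}.

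Automorphisms preserve orientation. A \emph{curve} is a simple closed curve essential in $S$, usually taken up to isotopy. A \emph{multicurve} is a finite sum of pairwise disjoint curves, with repetitions allowed. Functions on curves are extended additively to multicurves. A \emph{meridian} is an essential disc of $H$, or its boundary. Concentric handlebodies are identified with $H$.

\section{An example with two classes}\label{S:example}

\subsection{Least discs and decompositions}

A \emph{weighted graph} in a $3$--manifold $X$ is a closed, locally finite graph $G$ in the interior of $X$ whose edges carry positive weights, with finitely many distinct values. The \emph{weight} $|\Delta|$ of a compact surface transverse to $G$ is the sum of the weights at the points of $\Delta\cap G$. For a curve $\gamma\subseteq\partial X$ let $A_G(\gamma)$ be the minimal weight of an embedded disc bounded by $\gamma$, or $\infty$ if there is no such disc. A disc realizing the minimum is \emph{least}.

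\begin{lemma}\label{L:exchange}
Let $\cF$ be a finite union of disjoint properly embedded discs. Suppose that no component $F$ of $\cF$ has larger weight than a disc disjoint from $\cF$ with boundary parallel to $\partial F$. Then any properly embedded disc $\Delta$ transverse to $\cF$ can be replaced by one with the same boundary and no larger weight which meets $\cF$ in no closed curve.
\end{lemma}

\begin{proof}
Among the discs in $\Delta$ or in $\cF$ bounded by closed curves of $\Delta\cap\cF$, consider those of smallest weight. One of them, $\delta$, is innermost. Suppose that $\delta\subseteq\Delta$, and let $\delta'\subseteq F$ have the same boundary. The disc $(F-\delta')\cup\delta$ can be pushed off $\cF$, so $|\delta'|\le|\delta|$. Hence an innermost disc in $\delta'$ also has smallest weight.

In either case some disc of smallest weight is innermost in $\cF$. Substitute a parallel copy of it for the subdisc of $\Delta$ with the same boundary. This removes a closed curve without raising the weight, and we repeat.
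\end{proof}

In particular the components of such an $\cF$ are least. Also, disjoint curves on which $A_G$ is finite bound disjoint least discs.

\begin{definition}
Call $S\times\{0\}$ the \emph{top} and $S\times\{1\}$ the \emph{bottom} of $S\times[0,1]$. A \emph{wall} $Z$ is a finite, possibly empty, union of
\begin{itemize}
\item disjoint compact connected properly embedded surfaces, each meeting the top and having essential boundary curves, and
\item annuli in the top or bottom whose boundaries lie on these surfaces.
\end{itemize}
Put $W=(S\times[0,1])-Z$, and let $\Sigma$ and $\Sigma'$ be the top and bottom of $W$. Curves in these surfaces are taken up to isotopy within them, and may be peripheral.

We write $C\succ_ZC'$ if $W$ contains a properly embedded compact surface with top boundary $C$ and bottom boundary $C'$ whose components are planar and have exactly one top curve each. We then say that $C'$ is a \emph{decomposition} of $C$. When $Z$ is empty we write $C\succ C'$.
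\end{definition}

For example, if $D$ is a band sum of $D_1$ and $D_2$ then $D\succ D_1+D_2$.

\begin{lemma}\label{L:normal}
Glue $W$ to a manifold $X$ with $\partial X=\Sigma'$, and consider a weighted graph in $W\cup X$ which is contained in $X$. A disc $\Delta$ bounded by a curve in $\Sigma$ can be replaced by one with the same boundary and no larger weight which meets $W$ in a connected surface with essential boundary. If $\Delta$ avoids a larger wall, so does the new disc.
\end{lemma}

\begin{proof}
Choose a replacement that avoids the walls and meets $\Sigma'$ in as few circles as possible. An inessential circle bounds a disc in the bottom which misses the walls, and surgery on an innermost such disc would reduce the number of circles. So all circles are essential.

Suppose that $\Delta\cap W$ has a component $F$ not containing $\partial\Delta$. It separates from the top a region $U$ of $S\times[0,1]$. Choose $F$ with $U$ innermost, so that the interior of $U$ misses $\Delta$. The region $U$ also misses the walls, because all their components reach the top. Let $F'$ be the intersection of $U$ with the bottom, so that $\partial F'=\partial F$.

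The components of $F'$ are planar. Indeed, suppose that two closed curves in $F'$ crossed exactly once. The vertical arc over the crossing point meets $F$ an odd number of times. So the two vertical annuli over the curves would cut $F$ in closed $1$--manifolds with odd intersection number, which is impossible in a planar surface.

Now replace $F$ by $F'$, push $F'$ slightly into $X$, and keep the component containing $\partial\Delta$. The result is a disc of no larger weight with fewer circles on $\Sigma'$, a contradiction.
\end{proof}

A function $F$ from meridians to $[0,\infty)$ is \emph{subadditive} if $F(D)\le F(C)$ whenever $D\succ C$ and $C$ is a sum of meridians. For $G\subseteq H$ the function $A_G$ is subadditive: push $G$ below a collar and cap the decomposition with disjoint least discs.

Let $\Gamma$ be the spine dual to a complete system $\cE$, with weights $w$. A disc transverse to $\Gamma$ meets a thin neighbourhood of $\Gamma$ in dual discs, and the complement of that neighbourhood is a collar. Therefore
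\begin{equation}\label{E:spine}
A_{\Gamma,w}(D)=\min\{\,w(C): D\succ C,\ C\text{ a sum of discs of }\cE\,\}.
\end{equation}
Consequently, for subadditive $F$,
\begin{equation}\label{E:max}
F\le w\text{ on }\cE\quad\Longrightarrow\quad F\le A_{\Gamma,w}\text{ on all meridians.}
\end{equation}

The next observation goes back to Oertel \cite{O}.

\begin{lemma}\label{L:complete}
Let $f$ be irreducible and let $U$ be a nonempty set of pairwise disjoint meridians. If $f(D)$ decomposes into discs of $U$ for each $D\in U$, then $U$ is complete.
\end{lemma}

\begin{proof}
Let $Q\subseteq H$ be the compression body determined by $U$, with sphere boundary components filled in. Let $N$ be the kernel of $\pi_1S\to\pi_1Q$. By hypothesis $f_*N\subseteq N$. The group $\pi_1Q$ is a free product of finitely many surface groups and cyclic groups, hence Hopfian, so $f_*N=N$. By Dehn's lemma $N$ determines $Q$ up to isotopy. So $Q$ is invariant, and irreducibility forces $Q=H$.
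\end{proof}

\subsection{Eigenfunctions}

An \emph{eigenfunction} is a subadditive function $F$ with $F\circ f=\lambda F$.

Consider an invariant pair with system $\cE$ and growth rate $\lambda$. Let $A=A_{\Gamma,\nu}$ for the dual spine $\Gamma$. By \eqref{E:max}, $A\circ f\le\lambda A$. The functions $\lambda^{-n}A\circ f^n$ therefore decrease with $n$. They are the functions $A_G$ of the spines $G=f^{-n}(\Gamma)$ with weights $\lambda^{-n}\nu$. A disc transverse to $\Omega$ meets $H_{-n}$, for large $n$, in discs transverse to the fibres of the $1$--handles. Hence
\begin{equation}\label{E:limit}
I_\Omega=\lim_{n\to\infty}\lambda^{-n}A\circ f^n ,
\end{equation}
and $I_\Omega$ is an eigenfunction.

The pair is tight if and only if $I_\Omega(E_i)=\nu_i$ for all $i$. Indeed, a representative of $E_i$ of smaller measure violates tightness. Conversely, suppose that the pair is not tight. By \cite[Proposition 3.12]{C1} there is a properly embedded disc in some $H_n$ which has the same boundary as a dual disc of $H_n$ and smaller measure. Then $I_\Omega(E_i)<\nu_i$ for some $i$.

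\begin{lemma}\label{L:PF}
For each eigenfunction $F$ there is a number $c=c_\cE(F)$ such that $F(E_i)=c\nu_i$ for all $i$ and $F\le c\,I_\Omega$. If a nonzero eigenfunction exists, the pair is tight.
\end{lemma}

\begin{proof}
Subadditivity gives $\lambda F(E_i)\le\sum_jm_{ij}F(E_j)$. Multiplying by $\mu_i$ and summing shows that these inequalities are all equalities. By Perron--Frobenius, $F(E_i)=c\nu_i$. Then $F\le cA$ by \eqref{E:max}, and $F\le cI_\Omega$ by \eqref{E:limit}. If $F\ne0$ then $c>0$, and so $I_\Omega(E_i)\ge\nu_i$.
\end{proof}

\begin{lemma}\label{L:equiv}
For two tight pairs with systems $\cE$ and $\cE'$, the following conditions are equivalent:
\begin{enumerate}
\item $I_\Omega$ and $I_{\Omega'}$ are proportional;
\item $c_\cE$ and $c_{\cE'}$ are proportional;
\item $I_\Lambda$ and $I_{\Lambda'}$ are proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs have the same growth rate by \cite[Theorem 3.6]{C1}. By tightness, $c_\cE(F)$ is the smallest $c$ with $F\le cI_\Omega$. So (1) implies (2).

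For a weighted graph $G\subseteq H$ we claim that
\begin{equation}\label{E:ILambda}
I_\Lambda(G)=\inf_{n\ge0}\ \lambda^{-n}\sum_i\mu_iA_G(f^nE_i).
\end{equation}
Any representative of $G$ lies in some $H_n$. There each leaf in the $i$th handle meets it with weight at least $A_G(f^nE_i)$, and integrating gives one inequality. For the other, realize $f^n(\cE)$ by disjoint least discs. We can then isotope $G$ into $H_n$ so that it crosses the $i$th handle in fibres of total weight $A_G(f^nE_i)$.

By subadditivity the sequence in \eqref{E:ILambda} is nonincreasing. By \eqref{E:max}, $A_G$ is at most a multiple of $A$, so $\lambda^{-n}A_G(f^nD)$ is bounded for each $D$. Fix a Banach limit and let $F_G(D)$ be its value on this sequence. Then $F_G$ is an eigenfunction, and
\[
I_\Lambda(G)=\sum_i\mu_iF_G(E_i)=\Big(\sum_i\mu_i\nu_i\Big)\,c_\cE(F_G).
\]
So (2) implies (3).

Finally, (3) gives $c_{\cE'}(F_G)=\theta\,c_\cE(F_G)$ for a constant $\theta>0$. For the two weighted spines, $F_G$ equals $I_\Omega$ and $I_{\Omega'}$. Hence $c_{\cE'}(I_\Omega)=\theta$ and $c_\cE(I_{\Omega'})=1/\theta$. This gives $I_\Omega\le\theta I_{\Omega'}\le I_\Omega$, which is (1).
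\end{proof}

\subsection{The example}

Let $H$ have genus four. Let $\cP_0$ be a system of nine discs $x_0,\dots,x_4,y_0,\dots,y_3$ cutting $H$ into six balls, which are adjacent to the following triples:
\begin{equation}\label{E:balls}
\begin{array}{lll}
(x_0,y_0,x_4),&(y_0,y_2,x_3),&(x_1,x_2,y_2),\\[2pt]
(x_0,x_1,y_1),&(y_1,y_3,x_4),&(x_2,x_3,y_3).
\end{array}
\end{equation}
The discs $x_0,\dots,x_4$ alone cut $H$ into two balls, one for each row. We make two moves.

\emph{First move.} Remove $y_0$. This leaves a ball adjacent to $x_0,x_4,y_2,x_3$. In it, add a band sum $y_4$ of $x_0$ and $y_2$. The new system $\cP_1$ has new balls $(x_0,y_2,y_4)$ and $(x_3,x_4,y_4)$.

\emph{Second move.} Remove $x_0$. This leaves a ball adjacent to $y_2,y_4,x_1,y_1$. In it, add a band sum $x_5$ of $x_1$ and $y_1$ which is \emph{not isotopic to $x_0$}. The new system $\cP_2$ has new balls $(x_1,y_1,x_5)$ and $(y_2,y_4,x_5)$.

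The triples of $\cP_2$ are those of \eqref{E:balls} with all indices increased by one. So there is an automorphism $h$ sending each disc of $\cP_0$ to the disc of $\cP_2$ with the next index. Fix any such $h$ and put
\[
f=h^2,\qquad x_k=h^k(x_0),\qquad y_k=h^k(y_0),\qquad \cP_{j+2}=h(\cP_j).
\]
Then
\begin{equation}\label{E:rec}
x_{k+4}\succ x_k+y_k,\qquad y_{k+4}\succ x_k+y_{k+2}.
\end{equation}

Let $\lambda\approx1.5129$ be the root greater than $1$ of $(\lambda^2-1)(\lambda^2-\lambda)=1$. Put $w(x_k)=\lambda^{k/2}$ and $w(y_k)=(\lambda^2-1)\lambda^{k/2}$. The two sides of each relation in \eqref{E:rec} then have equal weight. To two decimal places the weights are
\[
\begin{array}{c|cccccc}
k&0&1&2&3&4&5\\\hline
w(x_k)&1&1.23&1.51&1.86&2.29&2.82\\
w(y_k)&1.29&1.59&1.95&2.40&2.95&3.63
\end{array}
\]
Define $w_t$ by multiplying the weights of odd index by $t$. The relations \eqref{E:rec} respect parity, so they also preserve $w_t$.

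\begin{lemma}\label{L:weights}
Let $A_j$ be the function \eqref{E:spine} for the system $\cP_j$ and the weights $w_t$. If $t$ is close to $1$, then $A_0=w_t$ on $\cP_j$ for every $j\ge0$.
\end{lemma}

\begin{proof}
We use induction on $j$. The weights $w_t$ satisfy the triangle inequalities on each triple in \eqref{E:balls}. For the first triple this follows from \eqref{E:rec}. For the other five the inequalities are strict at $t=1$, by the table. A disc disjoint from $\cP_0$ and parallel to a member of it lies in one of the six balls. It separates one end of the tripod in that ball from the other two, so it crosses the corresponding edge or both of the others. Lemma \ref{L:exchange} now gives the case $j=0$.

Suppose that $A_0=w_t$ on $\cP_j$, and that $\cP_{j+1}$ is obtained by replacing $E$ with $N$. By \eqref{E:rec}, $A_0(N)\le w_t(N)$. We prove the opposite inequality in two steps.

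\textbf{Step 1: $A_0(N)\ge A_j(N)$.} One ball of $\cP_j$ has a triple $(a,E,b)$ with $w_t(b)=w_t(a)+w_t(E)$. Up to a shift of indices it is $(x_0,y_0,x_4)$ for the first move and $(y_2,x_0,y_4)$ for the second.

In a collar above the spine of $\cP_0$, take vertical annuli over the curves of $\cP_j-\{E\}$. Add a disjoint pair of pants realizing $b\succ a+E$. Cap this wall with disjoint least discs. By the induction hypothesis the resulting discs are least, and their boundaries are disjoint from $N$. By Lemmas \ref{L:exchange} and \ref{L:normal}, a least disc for $N$ gives a decomposition $N\succ C$ which avoids the wall and has $A_0(C)\le A_0(N)$.

The bottom of the wall contains all of $\cP_j$, which is a pants decomposition of $S$. So $C$ is a sum of discs of $\cP_j$, and $A_0(N)\ge A_0(C)=w_t(C)\ge A_j(N)$.

\textbf{Step 2: $A_j(N)\ge w_t(N)$.} By \eqref{E:max}, $A_0\le A_j$, so the discs of $\cP_j$ are least for their own dual spine. By Lemma \ref{L:exchange}, a least disc for $N$ can be taken inside the ball in which the move is made. The spine meets this ball in a tree with four ends and two interior vertices. We consider on which side of the disc each vertex lies. We name edges by their dual discs, shift indices, and first take $t=1$.

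For the first move, the four possibilities force the disc to have weight at least
\[
w(x_0+y_2),\quad w(x_3+x_4),\quad w(x_4+y_0+y_2)\quad\text{or}\quad w(x_0+y_0+x_3).
\]
The first number is $w(y_4)\approx2.95$, and the others exceed $4$.

For the second move there are three cases. If the disc crosses both $x_1$ and $y_1$, its weight is at least $w(x_5)$. If it crosses both $y_2$ and $y_4$, its weight exceeds $4$. Otherwise it crosses the middle edge $x_0$ an odd number of times and each other edge an even number of times. A single intersection point would make $x_5$ isotopic to $x_0$. So there are at least three points, and the weight is at least $3>w(x_5)$.

The strict inequalities used here persist for $t$ near $1$. Since $w_t\circ f=\lambda w_t$, only finitely many of them are involved, so one neighbourhood of $1$ serves for all $j$.
\end{proof}

The lemma and \eqref{E:max} give $A_0\circ f\le\lambda A_0$. So for $t$ near $1$ we obtain an eigenfunction
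\[
F_t=\lim_n\lambda^{-n}A_0\circ f^n,
\]
which equals $w_t$ on the discs $x_k$ and $y_k$ with $k\ge0$.

\begin{lemma}\label{L:irred}
The automorphism $h$ can be chosen so that $f$ is irreducible.
\end{lemma}

\begin{proof}
We first show that the curves $\partial x_k$, $k\in\mathbb Z$, fill $S$. Otherwise a boundary component $D$ of the subsurface they fill is a periodic curve for $h$ and is disjoint from $x_0,\dots,x_4$. It then lies on a ball with five spots. So it is a meridian, and is either some $x_i$ or a band sum of $x_i$ and $x_j$ with $0\le j<i\le4$. In the second case $x_i\succ D+x_j$, which gives $F_1(D)\ge w(x_i)-w(x_j)$. In both cases $F_1(D)>0$. But an eigenfunction vanishes on periodic meridians.

Fathi \cite{F} proved that if the orbit of a curve $\gamma$ under a mapping class $\varphi$ fills the surface, then $T_\gamma^n\varphi$ is pseudo-Anosov for all but finitely many $n$, where $T_\gamma$ is the Dehn twist. So $hT_{x_0}^n$ is pseudo-Anosov on $S$ for large $n$. It acts on $\cP_0$ as $h$ does, so we may take it as our $h$.

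It remains to exclude invariant compression bodies. Co-orient $x_0,\dots,x_4$ from the first row of \eqref{E:balls} to the second. Their classes span $H_2(H,S;\mathbb Q)$, and the only relation is that their sum vanishes. The discs $x_5$ and $x_0$ separate the four spots of the second move in the same way, so $[x_5]=\pm[x_0]$. Hence $h_*[x_k]=\pm[x_{k+1}]$ with indices modulo $5$, and the relation forces the signs to agree. So $f_*$ permutes the five classes cyclically. By duality, $f_*$ acts on $H_1(H;\mathbb Q)$ with order five and with no proper nonzero invariant subspace.

Suppose that $f$ preserved a nontrivial compression body with nonempty interior boundary. Its complement is a union of handlebodies, whose first homology groups are independent, proper, nonzero subspaces of $H_1(H;\mathbb Q)$. There are at most four of them, and $f_*$ permutes them. Since $f_*^5=1$, each is invariant, a contradiction.
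\end{proof}

\begin{proof}[Proof of Theorem \ref{T:example}]
Let $\cE=\{x_0,x_2,y_0,y_2\}$. The other five discs of $\cP_0$ join the balls \eqref{E:balls} in a tree, so $\cE$ is complete. Its image is $f(\cE)=\{x_2,x_4,y_2,y_4\}$. Decompose first $y_4$ within $\cP_1$, and then $x_4$ within $\cP_0$. This shows that $f(\cE)$ can be isotoped to meet $H_0$ in discs dual to $\cE$, with matrix
\[
M=\begin{pmatrix}0&1&0&0\\1&0&1&0\\0&0&0&1\\1&0&0&1\end{pmatrix}.
\]
This matrix is primitive, and $w|_\cE$ is a positive eigenvector with eigenvalue $\lambda$. So $\cE$ gives an invariant pair $(\Lambda,\Omega)$. Likewise $\cE'=h(\cE)$ gives a pair $(\Lambda',\Omega')$. In both cases we take $\nu=w$.

Since $F_1\neq0$, both pairs are tight by Lemma \ref{L:PF}. Moreover $c_\cE(F_t)=1$ and $c_{\cE'}(F_t)=t$ for all $t$ near $1$. By Lemma \ref{L:equiv} the pairs are inequivalent, and $I_\Lambda$ is not proportional to $I_{\Lambda'}$.

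A transverse measure on $\Lambda$ is determined by the nonnegative vectors $\mu^{(n)}$ of the masses of the $1$--handles of $H_n$. These satisfy $\mu^{(n)}=\mu^{(n+m)}M^m$. Since $M$ is primitive, the measure is unique up to scale. An isotopy from $\Lambda'$ to $\Lambda$ would therefore make $I_{\Lambda'}$ proportional to $I_\Lambda$, so there is none.
\end{proof}

\section{Uniqueness}\label{S:unique}

\subsection{Choosing least decompositions}

Let $\Sigma$ be the complement in $S$ of finitely many disjoint curves and essential annuli. An \emph{area function} on $\Sigma$ is a function from its curves to $[0,\infty]$ which is a pointwise limit of functions $A_G$, where each $G$ is a weighted graph in some $3$--manifold with boundary $\Sigma$. Pointwise limits of area functions are area functions, by a diagonal argument. So are restrictions to smaller surfaces of the same kind. By \eqref{E:limit}, $I_\Omega$ is an area function on $S$ if we give it the value $\infty$ on curves that are not meridians.

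A \emph{length} on $\Sigma$ is a finite sum $\ell=\sum t_\sigma\, i(\cdot,\sigma)$ with $t_\sigma\ge0$, where the $\sigma$ are curves or proper arcs and $i$ is geometric intersection number. Taking the $\sigma$ geodesic gives a weighted graph $T\subseteq\Sigma$ such that $\ell(C)$ is the minimal weight of $C\cap T$ in the isotopy class of the multicurve $C$.

A length is \emph{proper} if only finitely many multicurves have length below any given bound. The restriction of a proper length to a smaller surface is a proper length. A length is \emph{generic} if it is proper and distinct multicurves have distinct lengths. Generic lengths exist: take finitely many $\sigma$ whose intersection numbers determine multicurves, and take rationally independent coefficients.

In the next two lemmas $Z$ is a wall, and $\Sigma$, $\Sigma'$ are the top and bottom of its complement $W$.

\begin{lemma}\label{L:pull}
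Let $B$ be an area function and $\ell$ a proper length on $\Sigma'$. Then
\[
\gamma\longmapsto\min_{\gamma\succ_ZC}(B+\ell)(C)
\]
is an area function on $\Sigma$.
\end{lemma}

\begin{proof}
First let $B=A_G$ with $G\subseteq X$, and let $T$ realize $\ell$. Then the function is $A_{G\cup T}$, computed in $W\cup X$. One inequality is Lemma \ref{L:normal}. The other follows by capping a decomposition with disjoint least discs of $X$.

The general case follows by passing to the limit. Indeed, since $\ell$ is proper, only finitely many $C$ can give a value below any given bound.
\end{proof}

\begin{lemma}\label{L:select}
Let $B$ be an area function, $\ell$ a length (possibly zero) and $\ell'$ a generic length on $\Sigma'$. Whenever the infimum of $(B+\ell)(C)$ over $\gamma\succ_ZC$ is finite and attained, let $\pi(\gamma)$ be the minimizer with smallest $\ell'$.

Let $Y\subseteq W$ be an embedded surface each of whose components realizes $\beta\succ_Z\pi(\beta)$ for its top curve $\beta$. If $\gamma$ is disjoint from the top of $Y$ and $\pi(\gamma)$ is defined, then $\gamma\succ_Z\pi(\gamma)$ is realized by a surface disjoint from $Y$.
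\end{lemma}

\begin{proof}
Let $\beta$ range over $\gamma$ and the top curves of $Y$. For small $\eta>0$, each $\pi(\beta)$ is the unique minimizer of $B+\ell+\eta\ell'$. Indeed, a competitor must be no longer than $\pi(\beta)$ for $\ell'$. There are finitely many such competitors, and each has a strictly larger value of $B+\ell$.

Fix such an $\eta$. The length $\ell+\eta\ell'$ is proper. So the $\pi(\beta)$ remain the unique minimizers when $B$ is replaced by a close enough approximation $A_G$, with $G\subseteq X$. Let $T$ realize $\ell+\eta\ell'$, in minimal position with the bottom of $Y$. Cap $Y$ with disjoint least discs of $X$. By the proof of Lemma \ref{L:pull}, we obtain disjoint least discs for $G\cup T$ in $W\cup X$.

By Lemmas \ref{L:exchange} and \ref{L:normal}, $\gamma$ bounds a least disc which avoids $Y$ and meets $W$ in a decomposition $\gamma\succ_ZC$. This $C$ is a minimizer, so $C=\pi(\gamma)$.
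\end{proof}

Adding one component at a time, we see that $\pi$ takes disjoint curves to disjoint multicurves. We also see that $C\succ_Z\pi(C)$ for every multicurve $C$ on which $\pi$ is defined.

\begin{lemma}\label{L:connect}
Let $B$ be an area function on $\Sigma$. Any two curves of finite area are joined by a sequence of curves of finite area in which consecutive terms are disjoint.
\end{lemma}

\begin{proof}
Put the curves $\gamma$ and $\gamma'$ in minimal position and suppose that they cross. For each close approximation $A_G$ of $B$, take least discs $\Delta$ and $\Delta'$ for them which meet only in arcs. Surger $\Delta'$ along an outermost subdisc of $\Delta$. This gives a disc of weight at most $|\Delta|+|\Delta'|$ whose boundary $\gamma''$ consists of an arc of $\gamma$ and an arc of $\gamma'$.

The curve $\gamma''$ is essential because there are no bigons. It is disjoint from $\gamma'$, and it meets $\gamma$ fewer times than $\gamma'$ does. There are finitely many possibilities for $\gamma''$, so one occurs for infinitely many approximations. That curve has finite area, and we finish by induction.
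\end{proof}

\subsection{Minimal threads do not cross}

Throughout this subsection we fix an area function $A$ on $S$ which is finite exactly on meridians and is subadditive. We also fix proper lengths $\ell_n$ on $S$, for $n\ge0$. Write $S_n=S\times\{n\}$.

A \emph{scheme} consists of the following data, for all $n$ beyond some starting level. First, there are walls $Z_n\subseteq S\times[n,n+1]$ which match along the $S_n$ and meet each $S_n$ in a bounded number of components. We write $\Sigma_n=S_n-Z_n$. Second, there are generic lengths $\ell'_n$ on $\Sigma_n$.

Given a scheme, define functions $B_n^k$ on $\Sigma_n$, for $n\le k$, by
\[
B_k^k=A,\qquad B_n^k(\gamma)=\min_{\gamma\succ_{Z_n}C}\big(B_{n+1}^k+\ell_{n+1}\big)(C).
\]
By Lemma \ref{L:pull} these are area functions. They increase with $k$ because $A$ is subadditive. So $B_n=\lim_kB_n^k$ is an area function with $B_n\ge A$. Since the $\ell_n$ are proper,
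\begin{equation}\label{E:bellman}
B_n(\gamma)=\min_{\gamma\succ_{Z_n}C}(B_{n+1}+\ell_{n+1})(C).
\end{equation}
When $B_n(\gamma)<\infty$, let $\pi_n(\gamma)$ be the minimizer in \eqref{E:bellman} with smallest $\ell'_{n+1}$. It is a nonempty sum of meridians, and Lemma \ref{L:select} applies to $\pi_n$. The curves obtained from $\gamma$ by applying $\pi_n,\pi_{n+1},\dots$ are its \emph{descendants}.

\begin{definition}
A \emph{thread} is a sequence $K=(K_n)$, defined for large $n$, with the following properties. Each $K_n$ is a nonempty set of pairwise disjoint curves in $\Sigma_n$ on which $B_n$ is finite, and $K_{n+1}$ is the set of curves occurring in $\pi_n(K_n)$. Sequences which agree for large $n$ are identified.

A thread is \emph{minimal} if it contains no other thread. Two threads $K$ and $K'$ are \emph{compatible} if the curves of $K_n\cup K'_n$ are pairwise disjoint for some $n$, and hence for all larger $n$.
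\end{definition}

Every thread contains a minimal one. Indeed, the sizes $|K_n|$ are bounded, so we can choose a subthread $K$ minimizing $\liminf|K_n|$. Any subthread of $K$ agrees with $K$ at some large level, and so at all later levels.

The descendants of any one curve of a minimal thread form the whole thread. Therefore distinct minimal threads have no curve in common at any level.

We say that $K$ \emph{escapes} if $K_n$ eventually leaves every bounded subset of the curve graph of $S$.

\begin{proposition}\label{P:nocross}
In any scheme, a minimal thread $K$ which escapes is compatible with every minimal thread.
\end{proposition}

\begin{proof}
Suppose that $K$ is incompatible with a minimal thread $K'$. We show that the walls can then be enlarged indefinitely, and that this is impossible.

\textbf{Part 1: finding a thread for the new wall.} Choose curves of $K_n$ and $K'_n$, and join them by Lemma \ref{L:connect} applied to $B_n$. For each curve of the path choose a minimal thread among its descendants. Consecutive threads are compatible by Lemma \ref{L:select}.

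Now take a shortest chain of minimal threads from $K$ to $K'$ with consecutive terms compatible. Its first three terms $K,L,K''$ are distinct. The thread $L$ is compatible with both $K$ and $K''$, while $K''$ is incompatible with $K$.

\textbf{Part 2: enlarging the walls.} Take a level $b$ from which these compatibilities hold, and take a curve of $L_b$. Realize its successive decompositions by $\pi_b,\pi_{b+1},\dots$ by an embedded surface $Y\subseteq S\times[b,\infty)$ disjoint from the walls. Add $Y$ to the walls. At each level $n\ge b$, add also the annuli in $\Sigma_n$ between parallel curves of $Y\cap S_n$. The new walls still meet each level in a bounded number of components. Let $\widehat\Sigma_n\subseteq\Sigma_n$ be the new surfaces and $\widehat B_n$ the new area functions.

The curves of $K_n\cup K''_n$ are disjoint from those of $L_n$ and are not parallel to them in $\Sigma_n$. So each such curve $\gamma$ determines a unique curve in $\widehat\Sigma_n$, and $\pi_n(\gamma)$ determines a unique multicurve in $\widehat\Sigma_{n+1}$. By Lemma \ref{L:select}, the decomposition of $\gamma$ into $\pi_n(\gamma)$ can be realized disjointly from $Y$. Its boundary curves cannot lie in the added annuli, so it avoids the new wall.

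Clearly $\widehat B_n\ge B_n$. If $\gamma\in K_n\cup K''_n$ has descendant multicurves $\gamma^{(j)}$ at the levels $j>n$, then the previous paragraph and \eqref{E:bellman} give
\[
\widehat B^k_n(\gamma)\le A(\gamma^{(k)})+\sum_{n<j\le k}\ell_j(\gamma^{(j)})\le B_n(\gamma).
\]
So $\widehat B_n(\gamma)=B_n(\gamma)$. It follows that $\pi_n(\gamma)$ is a minimizer for the new problem, and that every new minimizer is an old one.

There are finitely many new minimizers, and those other than $\pi_n(\gamma)$ are strictly longer for $\ell'_{n+1}$. Add to $\ell'_{n+1}$ a small multiple of a generic length on $\widehat\Sigma_{n+1}$. Apart from countably many choices of the multiple, the sum is generic on $\widehat\Sigma_{n+1}$. If the multiple is small enough, the sum still selects $\pi_n(\gamma)$ for each of the finitely many $\gamma$.

We thus have a new scheme in which $K$ and $K''$ are incompatible minimal threads. So Parts 1 and 2 can be repeated.

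\textbf{Part 3: counting.} After $r=6g-5$ repetitions we have disjoint surfaces $Y^1,\dots,Y^r$. For large $n$, the curves of each $Y^s\cap S_n$ are meridians disjoint from $K_n$ up to isotopy. The annuli added with $Y^s$ are disjoint from all the other surfaces.

Fix a large $n$. The curves of $\bigcup_sY^s$ on $S_n$ form at most $3g-3$ parallel families, each with at most two outermost curves. So some $Y^s$ contains no outermost curve. We claim that all curves of $Y^s\cap S_n$ are parallel in $S$.

Since $Y^s$ comes from a minimal thread, there is a level $N>n$ at which all curves of $Y^s\cap S_n$ have a common descendant class. The curves of $Y^s\cap S_N$ in this class lie in one added annulus, or else there is just one of them. The union $\Theta$ of this annulus or curve with $Y^s\cap(S\times[n,N])$ is therefore connected. It is disjoint from the other surfaces.

Glue a copy of $H$ to $S\times[n,N]$ along $S_N$, and cap the other surfaces with disjoint discs. A curve of $Y^s\cap S_n$ lies inside an annulus $R\subseteq S_n$ bounded by curves of the other surfaces. The discs bounded by these two curves cut off a ball which meets $S_n$ in $R$. The connected set $\Theta$ lies in this ball. So $Y^s\cap S_n\subseteq R$, which proves the claim.

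Hence, for one value of $s$ and infinitely many $n$, the set $Y^s\cap S_n$ consists of copies of a single curve $\beta_n$. If $n<n'$ are two such levels, then $\beta_n$ decomposes into copies of $\beta_{n'}$. So $\beta_n$ bounds a disc in the compression body obtained by compressing $\beta_{n'}$ alone. The only such curves are $\beta_{n'}$ and, when $\beta_{n'}$ is nonseparating, the boundaries of once-punctured tori containing it \cite[Section 2]{BV}. So $\beta_n$ is disjoint from $\beta_{n'}$.

Thus $K_{n'}$ is within distance two of the fixed curve $\beta_n$ for infinitely many $n'$. This contradicts the assumption that $K$ escapes.
\end{proof}

\subsection{An invariant system reached by every disc}

From now on $f$ is irreducible. Let $A=I_\Omega$ for a tight pair, and let $\ell$ be a generic length on $S$. For a meridian $D$, define $P(D)$ to be the $\ell$--shortest multicurve $C$ such that
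\[
f(D)\succ C\quad\text{and}\quad A(C)=\lambda A(D).
\]
The choice $C=f(D)$ satisfies both conditions and minimizes $A$ among the decompositions of $f(D)$. So $P$ is defined, and it has the form $\pi\circ f$ with $\pi$ as in Lemma \ref{L:select}. In particular $P$ preserves disjointness, and $f(C)\succ P(C)$ for every sum $C$ of disjoint meridians.

We define descendants and threads for $P$ as before. A set of meridians is \emph{$P$--invariant} if it contains the descendants of its members.

\begin{proposition}\label{P:attractor}
Suppose that some nonempty set $\cB$ of pairwise disjoint meridians is $P$--invariant. Then there is a $P$--invariant set $U$ of pairwise disjoint meridians which contains a descendant of every meridian.
\end{proposition}

\begin{proof}
We first show that any two minimal threads $K$ and $K'$ of $P$ are compatible. We do so by placing $f^{-n}(K_n)$ and $f^{-n}(K'_n)$ in a scheme with empty walls. Take $\ell_n=\epsilon_n\,\ell\circ f^n$, with the $\epsilon_n>0$ to be chosen. For $\gamma=f^{-n}(D)$ with $D\in K_n\cup K'_n$, and for $j>n$, put
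\[
\gamma^{(j)}=f^{-j}\big(P^{j-n}(D)\big).
\]
Then $A(\gamma^{(j)})=A(\gamma)$.

If $\epsilon_{n+1}$ is small enough, then $\gamma^{(n+1)}$ is the unique minimizer of $A+\ell_{n+1}$ among the decompositions of $\gamma$, as in the proof of Lemma \ref{L:select}. By properness it wins by some margin $\delta_n>0$, which we may take common to the finitely many $\gamma$ at level $n$. Choose the $\epsilon_j$ successively so that this holds at each level, and so that
\[
\ell_j(\gamma^{(j)})<2^{-j}\delta_n\qquad\text{for all such $\gamma$ at each level }n\le j-2 .
\]
Each $\epsilon_j$ is subject to finitely many conditions. Now $B_{n+1}\ge A$ everywhere, while
\[
B_{n+1}(\gamma^{(n+1)})\le A(\gamma^{(n+1)})+\sum_{j\ge n+2}\ell_j(\gamma^{(j)})<A(\gamma^{(n+1)})+\delta_n .
\]
So $\pi_n(\gamma)=\gamma^{(n+1)}$. Hence $f^{-n}(K_n)$ and $f^{-n}(K'_n)$ are minimal threads of the scheme.

By Lemma \ref{L:connect}, a curve of $K$ is joined to $\cB$ by a path of meridians. Since $P$ preserves disjointness, the $K_n$ stay within a bounded distance of $\cB$ in the curve graph. A pseudo-Anosov class has positive translation length on that graph \cite{MM}, so $f^{-n}(K_n)$ escapes. By Proposition \ref{P:nocross}, $K$ and $K'$ are compatible.

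Distinct minimal threads of $P$ are therefore compatible and share no curve. So there are at most $3g-3$ of them. The shift $(K_n)\mapsto(K_{n+1})$ permutes them. Hence the union of their $n$th terms is independent of $n$ for large $n$, and we call it $U$. The descendants of any meridian contain a minimal thread, so they meet $U$.
\end{proof}

To apply the proposition we need lengths which favour a given system.

\begin{lemma}\label{L:length}
Let $\cB$ be a set of pairwise disjoint, non-isotopic curves in $S$, let $u\colon\cB\to(0,\infty)$, and let $\eta>0$. There is a generic length which is within $\eta$ of $u$ on $\cB$ and exceeds $1/\eta$ on every other curve.
\end{lemma}

\begin{proof}
For each $E\in\cB$ choose a curve meeting $E$ and no other member of $\cB$. Weight it so that it contributes $u(E)$ to the length of $E$. Add, with large weights, the curves of $\cB$ and finitely many curves filling the complementary components that are not pairs of pants. Finally add a suitable small multiple of a generic length.
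\end{proof}

\begin{corollary}\label{C:positive}
For a tight pair, $I_\Omega(D)>0$ for every meridian $D$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{L:length} to the isotopy classes in the system $\cE$ of the pair, with $\eta$ small. The given decomposition of $f(E_i)$ into $\cE$ competes in the definition of $P(E_i)$, so $\cE$ is $P$--invariant. Let $U$ be given by Proposition \ref{P:attractor}.

If $I_\Omega(D)=0$, then $I_\Omega$ vanishes on the descendants of $D$. Those in $U$ form a nonempty $P$--invariant set, which is complete by Lemma \ref{L:complete}. Every meridian decomposes into a complete system, so $I_\Omega=0$. This contradicts tightness.
\end{proof}

\subsection{At most two classes}

For each equivalence class $\tau$ choose a tight pair, and write $I_\tau$ and $c_\tau$ for its functions $I_\Omega$ and $c_\cE$. Say that a meridian $D$ has \emph{type $\tau$} if
\[
F(D)=c_\tau(F)\,I_\tau(D)\qquad\text{for every eigenfunction }F.
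\]
The discs of the chosen pair have type $\tau$, and $f$ preserves types. By Corollary \ref{C:positive} and Lemma \ref{L:equiv}, no meridian has two types.

\begin{lemma}\label{L:type}
Suppose that $D$ has type $\tau$, that $f(D)\succ C$, and that $I_\tau(C)=\lambda I_\tau(D)$. Then all discs of $C$ have type $\tau$, and $F(C)=\lambda F(D)$ for every eigenfunction $F$.
\end{lemma}

\begin{proof}
By subadditivity and Lemma \ref{L:PF},
\[
\lambda F(D)\le F(C)\le c_\tau(F)I_\tau(C)=\lambda F(D).
\]
So the inequality $F\le c_\tau(F)I_\tau$ is an equality on each disc of $C$.
\end{proof}

\begin{proposition}\label{P:disjoint}
Let $\tau_1,\dots,\tau_r$ be distinct classes. There is a set $\cB=\cB_1\sqcup\dots\sqcup\cB_r$ of pairwise disjoint, non-isotopic meridians such that:
\begin{enumerate}
\item each $\cB_s$ is nonempty and consists of discs of type $\tau_s$;
\item $f(\cB)$ has a decomposition in which, for $D\in\cB_s$, the disc $f(D)$ decomposes into a sum $C_D$ of discs of $\cB_s$, with $F(C_D)=\lambda F(D)$ for every eigenfunction $F$.
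\end{enumerate}
\end{proposition}

\begin{proof}
For $r=1$ take the isotopy classes in the system of the chosen pair. Now suppose that $\cB$ has been found for $\tau_1,\dots,\tau_{r-1}$. Let $u=I_{\tau_1}+\dots+I_{\tau_{r-1}}$. Take $\ell$ from Lemma \ref{L:length} for $\cB$, $u$ and a small $\eta$. Define $P$ using $\ell$ and $A=I_{\tau_r}$.

Let $D\in\cB_s$. The sum $C_D$ competes in the definition of $P(D)$, so $\ell(P(D))\le\ell(C_D)$. For small $\eta$ this forces $P(D)$ to be a sum of discs of $\cB$. The values of $u$ on such sums form a discrete set, so for small $\eta$ it also forces
\[
u(P(D))\le u(C_D)=\lambda u(D).
\]
Each summand of $u$ satisfies the opposite inequality, by subadditivity. Hence $I_{\tau_s}(P(D))=\lambda I_{\tau_s}(D)$. By Lemma \ref{L:type}, $\cB_s$ is $P$--invariant. The same lemma shows that the set of all meridians of type $\tau_r$ is $P$--invariant.

Let $U$ be given by Proposition \ref{P:attractor}. Replace $\cB_s$ by $\cB_s\cap U$ for $s<r$, and let $\cB_r$ consist of the discs in $U$ of type $\tau_r$. These sets are nonempty and $P$--invariant. No two of them share a disc, since their types differ. Property (2) holds with $C_D=P(D)$, by Lemmas \ref{L:select} and \ref{L:type}.
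\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that there are $r$ distinct classes, and take $\cB$ from Proposition \ref{P:disjoint}. Each $\cB_s$ is complete by Lemma \ref{L:complete}, so it has at least $g$ discs. Thus
\[
rg\le|\cB|\le3g-3 .
\]
Hence $r\le2$, and $r=2$ requires $g\ge3$. Assume from now on that $r=2$.

\textbf{The action on $\pi_1H$ has finite order.} Let $\Gamma$ be the spine dual to $\cB$. Let $\Gamma_s$ consist of all its vertices and of the edges dual to $\cB_s$. Each $\Gamma_s$ is a forest, because the other system is complete. By property (2), $f^{-1}$ is represented by a homotopy equivalence $\phi\colon\Gamma\to\Gamma$ which takes vertices to vertices and each $\Gamma_s$ into itself.

Form a graph $\Gamma^*$ with one vertex for each component of $\Gamma_1$ and one for each component of $\Gamma_2$. Give it one edge for each vertex of $\Gamma$, joining the two components which contain that vertex. Since the components are trees, $\Gamma^*$ is homotopy equivalent to $\Gamma$. Under this equivalence $\phi$ corresponds to a self-map of $\Gamma^*$ taking vertices to vertices and edges to edges. There are finitely many such maps, so two of its powers coincide. Therefore $f$ has finite order in $\operatorname{Out}(\pi_1H)$.

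\textbf{The genus is not three.} If $g=3$, then $\cB$ is a pants decomposition of $S$. Each $\cB_s$ consists of three discs, and these form a basis of $H_2(H,S;\mathbb Z/2)$. Let $Y\subseteq S\times[0,1]$ realize the decomposition in property (2). It is incompressible, since a compression would decompose some $f(D)$ into a proper subsum of $C_D$, of area less than $\lambda I_{\tau_s}(D)$.

Put the top of $Y$ in minimal position with $\cB$, and make its bottom disjoint from $\cB$. Since $f$ is pseudo-Anosov on $S$, the pants decompositions $f(\cB)$ and $\cB$ cross. So $Y$ meets the vertical annuli over $\cB$ in some arcs, all with both ends on the top. Use incompressibility to remove the circles of intersection that are trivial in the annuli. An outermost arc then gives a boundary compression of $Y$ towards the top.

This compression expresses some $f(D)$, with $D\in\cB_s$, as a band sum of curves $D_1$ and $D_2$. They are essential by minimal position, and $D_1+D_2\succ C_D$. They are disjoint from $f(\cB)$, so they belong to $f(\cB)$. Moreover
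\[
\lambda I_{\tau_s}(D)\le I_{\tau_s}(D_1+D_2)\le I_{\tau_s}(C_D)=\lambda I_{\tau_s}(D).
\]
By Lemma \ref{L:type}, both $D_1$ and $D_2$ lie in $f(\cB_s)$. But $[f(D)]=[D_1]+[D_2]$ modulo $2$, and no member of a basis over $\mathbb Z/2$ is the sum of two members. This contradiction shows that $g\ge4$.
\end{proof}

\subsection{Application: the growth of a single disc}

\begin{proof}[Proof of Corollary \ref{C:growth}]
By Theorem \ref{T:carvalho} there is a tight pair, and its growth rate is $\lambda$. Let $A$ be the function \eqref{E:spine} of its weighted spine. The sequence in \eqref{E:limit} is nonincreasing, so
\[
\lambda^nI_\Omega(D)\le A(f^nD)\le\lambda^nA(D)\qquad(n\ge0).
\]
The left side is positive by Corollary \ref{C:positive}. By \eqref{E:max}, the functions of any two weighted spines are bounded by constant multiples of each other. Applying this to $A$ and to the given spine $\Gamma$ with unit weights completes the proof.
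\end{proof}

\end{document}
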